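\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\congest}{$\mathsf{CONGEST}$}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Keep}{\mathsf{Keep}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\Flood}{\mathsf{Flood}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent{\bf #1}}

\title{Small Cuts and Edge Connectivities:\\ A Flooding Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parter [DISC'19] proved that minimum cuts of constant size can be found in the \congest\ model in $\poly(D)$ rounds, where $D$ is the diameter. That proof samples random subgraphs, and a separate construction derandomizes it. We give a shorter proof that is deterministic from the start. We flood the smallest identifier under all sets of $k$ faults at once, and observe that each vertex has only a few distinct messages to send.
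\begin{itemize}
\item \textbf{Small Cuts:} All minimum edge cuts of constant size $\lambda$ are found in $O(D^{\lambda+2})$ rounds. The same algorithm finds all minimum vertex cuts of constant size $\kappa$ in $O((\Delta D)^{\kappa+2})$ rounds, where $\Delta$ is the maximum degree.
\item \textbf{All Edge Connectivities:} It also computes the connectivity of every edge, up to any constant, in $\poly(D)$ rounds. This removes a factor of $2^{O(\sqrt{\log n})}$ from Parter's randomized bound.
\end{itemize}
\end{abstract}

\section{Introduction}
A basic task for a network is to find the few links or nodes whose failure would disconnect it. This note concerns the exact distributed solution of this task when the cut has constant size. Our aim is a simple proof of the main theorem of Parter \cite{Par19}.

\subsection{Small Cuts}

\paragraph{A Brief History.}
Pritchard and Thurimella \cite{PT11} found edge cuts of size at most two in $O(D)$ rounds. Daga, Henzinger, Nanongkai and Saranurak \cite{DHNS19} asked whether larger cuts can also be found in time governed by the diameter. Parter \cite{Par19} showed that $\poly(D)$ rounds suffice for edge cuts of any constant size, and $\poly(\Delta D)$ rounds for vertex cuts. Since then, $\widetilde O(D+\sqrt n)$ rounds have been achieved for minimum edge cuts of any size \cite{DEMN21} and for vertex cuts of constant size \cite{JM23}. Vertex cuts of size at most two can be found in $\widetilde O(D)$ rounds \cite{PP22}. None of these later bounds implies Parter's theorem.

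\paragraph{The Sampling Proof.}
The argument of \cite{Par19} starts from the fact that a few faults cannot make distances large. It then grows BFS trees in many random subgraphs, in the manner of Weimann and Yuster \cite{WY13}. A union bound shows that, for every fault set and replacement path, some subgraph misses the faults and contains the path. The deterministic version builds such subgraphs from universal sets, which are built from perfect hash families. Vertex cuts need a second sampling scheme and several sources. Edge connectivities need low-congestion cycle covers and neighborhood covers.

These families of subgraphs are now called \emph{replacement path coverings}. Later work constructs them from error-correcting codes \cite{KP21} or by conditional expectations \cite{BCCCS26}, and sharpens the sampling bound \cite{BCCS26}. Our proof uses no covering.

\subsection{Our Results}

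\paragraph{Deterministic Computation of Small Cuts.}
The following statement contains Theorems~1 and~2 of \cite{Par19}. The vertices need not know $D$, $\Delta$ or the cut size in advance.

\begin{mdframed}
\begin{theorem}\label{thm:cut}
Let $G$ be a connected unweighted multigraph with diameter $D$, maximum degree $\Delta$, edge connectivity $\lambda$ and vertex connectivity $\kappa$. There is a deterministic \congest\ algorithm that computes a minimum edge cut in $O((6\lambda D)^{\lambda+2})$ rounds, and a minimum vertex cut in $O((6\kappa\Delta D)^{\kappa+2})$ rounds. One minimum cut becomes known to all vertices, and every minimum cut becomes known to at least one vertex. Local computation is polynomial when the cut size is constant.
\end{theorem}
\end{mdframed}

\paragraph{Computation of Edge Connectivities.}
Let $\lambda(u,v)$ be the size of a minimum $u$-$v$ edge cut in $G$. The same algorithm gives a stronger form of Theorem~3 of \cite{Par19}.

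\begin{mdframed}
\begin{theorem}\label{thm:conn}
For every $k\ge1$ there is a deterministic $O((6kD)^{k+2})$-round algorithm after which the endpoints of each edge $(u,v)$ know $\min\{\lambda(u,v),k+1\}$, together with that many edge-disjoint $u$-$v$ paths. The same holds for all pairs $(s,t)$ with a designated source $s$, where the output is held by $t$.
\end{theorem}
\end{mdframed}

Table~\ref{tab} compares the bounds. We do not claim the best exponent: for edge cuts of constant size, sampling can be tuned to take $O(D^{\lambda+1}\log n)$ randomized rounds. The sparse certificates in the second part of \cite{Par19} are a separate topic and are not treated here.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
\textbf{Task} & \textbf{Parter \cite{Par19}} & \textbf{This Note (Det.)}\\ \hline
Edge cuts & $\poly(D)$, Det. & $O(D^{\lambda+2})$\\ \hline
Vertex cuts & $\poly(\Delta D)$, Det. & $O((\Delta D)^{\kappa+2})$\\ \hline
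Edge connectivities up to $k+1$ & $\poly(D)\cdot2^{O(\sqrt{\log n})}$, Rand. & $O(D^{k+2})$\\
 & $\poly(D)\cdot2^{O(\sqrt{\log n\log\log n})}$, Det. & \\ \hline
\end{tabular}
\caption{\label{tab}Round complexities for constant $\lambda,\kappa,k$. The middle column suppresses $\poly(\log n)$ factors, and the right column has none.}
\end{table}

\paragraph{Origins of the Ideas.}
The proof rests on two short lemmas. Both are known, and both are proved here in full. Lemma~\ref{lem:short} is Parter's distance bound \cite{Par19}. Lemma~\ref{lem:keep} is the branching argument behind Monien's representative families \cite{Mon85} and the fault-tolerant trees of Chechik, Cohen, Fiat and Kaplan \cite{CCFK17}.

The closest algorithm that we know is a centralized dynamic program of Alon, Chechik and Cohen \cite[Sec.~4.2]{ACC19}. It builds the fault-tolerant tree of a vertex pair one hop at a time, from the trees of neighboring vertices. In \congest, Fraigniaud and Olivetti \cite{FO17} and Korhonen and Rybicki \cite{KR17} forward representative families of paths to detect subgraphs of constant size.

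Our contribution is to apply this kind of recurrence to distributed cuts, and to rank walks by the \emph{identifier of their first vertex}. With this ranking, one short list per vertex serves all vertex pairs.

\paragraph{Graph Notation.}
The graph $G=(V,E)$ has $n\ge2$ vertices and $\poly(n)$ edges. We identify vertices with their IDs. An edge is named by its endpoints and its index among parallel copies. The set $N[x]$ consists of $x$ and its neighbors.

We treat edge cuts and vertex cuts together. An \emph{element} is an edge in the first case and a vertex in the second. For a parameter $k\ge1$, a \emph{fault set} is a set $F$ of at most $k$ elements. It \emph{separates} $u$ and $v$ in a graph $H$ if they lie in different components of $H\setminus F$. A \emph{cut} is a set of elements that separates some pair in $G$. A walk \emph{avoids} $F$ if it has no element in $F$. The first vertex of a walk is its \emph{origin}.

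\paragraph{The Communication Model.}
In \congest\ \cite{Pel00}, vertices have distinct $O(\log n)$-bit IDs, and each edge carries $O(\log n)$ bits in each direction per synchronous round. We use only the standard deterministic primitives \cite{Pel90,Pel00}. A BFS tree $T$ can be built in $O(D)$ rounds. Over $T$, a sum or an extremum can be computed in $O(D)$ rounds, and $j$ messages can be broadcast in $O(D+j)$ rounds. So we may assume that all vertices know $\Delta$ and the depth $d\le D$ of $T$.

\section{Exact Computation of Small Cuts}
Fix $k\ge1$ and set
\[
L=\begin{cases}(k+1)(2d+1)\le 6kD&\text{for edge faults,}\\[2pt]
(k\Delta+1)(2d+1)\le 6k\Delta D&\text{for vertex faults.}\end{cases}
\]

\paragraph{Warm Up: A Single Fault Set.}
We first bound distances after the faults.

\begin{lemma}\label{lem:short}
For every fault set $F$, every shortest path in $G\setminus F$ has at most $L$ vertices.
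\end{lemma}
\begin{proof}
The forest $T\setminus F$ spans $G\setminus F$. It has at most $k+1$ trees for edge faults, and at most $k\Delta+1$ for vertex faults. Each tree has diameter at most $2d$. So the first and last vertices of a shortest path that lie in a given tree are at most $2d$ steps apart on the path. Hence the path has at most $2d+1$ vertices in each tree.
\end{proof}

Thus a single fault set $F$ is easy to test. If the vertices flood the smallest ID in $G\setminus F$ for $L-1$ rounds, each one learns the smallest vertex of its component.

\paragraph{All Fault Sets at Once.}
Now let each ID carry the walk along which it has traveled. The walk shows under which fault sets the message would have arrived. For each $F$, a vertex needs to forward only its best walk that avoids $F$. There are many fault sets, but few walks are ever best.

Formally, for an ordered list $\cW$ of walks, let $\first(\cW,F)$ be the earliest walk in $\cW$ that avoids $F$, if there is one. Let
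\[
\Keep_k(\cW)=\{\first(\cW,F)\ :\ |F|\le k\text{ and some walk in $\cW$ avoids }F\}.
\]

\begin{lemma}\label{lem:keep}
If every walk in $\cW$ has at most $L$ elements, then $|\Keep_k(\cW)|\le 1+L+\dots+L^k\le2L^k$. This set can be computed in time $\poly(|\cW|,L^k)$.
\end{lemma}
\begin{proof}
Assume that $\cW$ is nonempty and let $W$ be its earliest walk, so that $\Keep_0(\cW)=\{W\}$. Let $\cW_x$ be the sublist of walks that avoid the element $x$. If $W$ avoids $F$, then $\first(\cW,F)=W$. Otherwise $F$ contains an element $x$ of $W$. The fault sets containing $x$ select exactly the walks of $\Keep_{k-1}(\cW_x)$, because $\first(\cW,F'\cup\{x\})=\first(\cW_x,F')$ for every $F'$. Therefore
\[
\Keep_k(\cW)=\{W\}\cup\bigcup_{x\in W}\Keep_{k-1}(\cW_x).
\]
This recursion has depth $k$ and at most $L$ branches per call, and each call contributes at most one walk.
\end{proof}

\paragraph{A $\poly(D)$-Round Deterministic Algorithm.}
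Write $(v)$ for the walk with no edges at $v$, and $W\circ e$ for the walk $W$ extended by the edge $e$.

\begin{mdframed}
\textbf{Algorithm $\Flood(k)$, at vertex $v$}
\begin{enumerate}
\item Set $\cW_0(v)=\{(v)\}$.
\item In phase $i=1,\dots,L-1$:
\begin{itemize}
\item Send $\cW_{i-1}(v)$ to all neighbors.
\item Let $\cC_i(v)$ consist of $(v)$ and all walks $W\circ e$ with $e=(u,v)\in E$ and $W\in\cW_{i-1}(u)$. Sort it by increasing origin, breaking ties arbitrarily.
\item Set $\cW_i(v)=\Keep_k(\cC_i(v))$.
\end{itemize}
\item Output the subgraph $H_v$ formed by the walks in $\cW_{L-1}(v)$.
\end{enumerate}
\end{mdframed}

\paragraph{Round Complexity.}
Every walk in $\cC_i(v)$ ends at $v$ and has at most $i\le L-1$ edges, hence at most $L$ elements. By Lemma~\ref{lem:keep}, $\cW_i(v)$ consists of at most $2L^k$ walks, and each is described by $O(L)$ messages. All vertices know $L$, so they can allot the same $O(L^{k+1})$ rounds to every phase. The total is $O(L^{k+2})$ rounds, and $H_v$ has at most $2L^{k+1}$ edges.

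\paragraph{Correctness.}
The invariant is that of ordinary flooding.

\begin{claim}\label{cl:flood}
Let $F$ be a fault set and $0\le i\le L-1$. If $G\setminus F$ has an $r$-$v$ path with at most $i$ edges, then some walk in $\cW_i(v)$ avoids $F$ and has origin at most $r$.
\end{claim}
\begin{proof}
We use induction on $i$. For $i=0$ we have $r=v$, and $(v)$ is such a walk. For $i\ge1$ it suffices to find such a walk in $\cC_i(v)$, since $\first(\cC_i(v),F)$ is then kept and its origin is no larger. If $r=v$, take $(v)$. Otherwise let $e=(u,v)$ be the last edge of the path. By induction, some $W\in\cW_{i-1}(u)$ avoids $F$ and has origin at most $r$. Since $e$ and $v$ belong to $G\setminus F$, we can take $W\circ e$.
\end{proof}

\begin{lemma}[Connectivity Certificates]\label{lem:cert}
For all $u,v\in V$, a fault set separates $u$ and $v$ in $H_u\cup H_v$ if and only if it separates them in $G$.
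\end{lemma}
\begin{proof}
Let $F$ be a fault set with $u,v\notin F$. As $H_u\cup H_v\subseteq G$, we need only show that if $u$ and $v$ lie in one component of $G\setminus F$, then they are connected in $(H_u\cup H_v)\setminus F$. Let $r$ be the smallest vertex of that component. By Lemma~\ref{lem:short} and Claim~\ref{cl:flood}, $H_u$ contains a walk to $u$ that avoids $F$ and has origin at most $r$. This walk stays inside the component, so its origin is exactly $r$. Likewise $H_v$ contains a walk from $r$ to $v$ that avoids $F$. Together the two walks connect $u$ to $v$.
\end{proof}

\paragraph{From Certificates to Edge and Vertex Cuts.}
Every minimum cut can now be recognized in the neighborhood of a single vertex.

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
For $k=1,2,\dots$, run $\Flood(k)$ and let neighbors exchange their subgraphs. Each vertex $x$ then considers all pairs $u,v\in N[x]$. It lists the sets of at most $k$ elements of $H_u\cup H_v$ that separate $u$ and $v$ in that subgraph. Using $T$, the network stops at the first $k$ for which some vertex lists a set.\footnote{A complete graph has no vertex cut, and $\kappa=n-1$ by convention. To cover this case, count $n$ over $T$ and stop the search for vertex cuts at $k=n-1$.} The smallest such vertex broadcasts one of its sets.

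By Lemma~\ref{lem:cert}, every listed set is a cut of $G$. So nothing is listed while $k$ is below the minimum cut size. Now let $F$ be any minimum cut and let $k=|F|$. Choose $x$ to be an endpoint of an edge of $F$, or a vertex of $F$. Restoring that one element reconnects the graph, so $F$ separates two vertices $u,v\in N[x]$. The elements of $F$ that lie in $H_u\cup H_v$ separate $u$ and $v$ in that subgraph, and hence in $G$ by Lemma~\ref{lem:cert}. Since $F$ is minimum, these elements are all of $F$. Thus $x$ lists $F$.

The run for a given $k$ takes $O(L^{k+2})$ rounds. These bounds grow at least geometrically in $k$, so the last run, with $k=\lambda$ or $k=\kappa$, dominates. For constant $k$, the local computation is polynomial: Lemma~\ref{lem:keep} covers the flooding, and each vertex tests polynomially many sets.
\end{proof}

\section{Computation of All Edge Connectivities}
Lemma~\ref{lem:cert} holds for every pair of vertices, however well connected the rest of the graph is. So no further tool is needed.

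\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Run $\Flood(k)$ for edge faults. Let neighbors exchange their subgraphs, and broadcast $H_s$ over $T$. These two steps add $O(D+L^{k+1})$ rounds. By Lemma~\ref{lem:cert}, the same sets of at most $k$ edges separate $u$ and $v$ in $G$ and in $H_u\cup H_v$. Hence $\min\{\lambda(u,v),k+1\}$ has the same value in both graphs. By Menger's theorem, $H_u\cup H_v$ contains that many edge-disjoint $u$-$v$ paths. Any vertex that holds $H_u$ and $H_v$ finds the value and the paths by a local maximum flow computation. This applies to the endpoints of each edge, and to each vertex $t$ for the pair $(s,t)$.
\end{proof}

\end{document}
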